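\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ddc}{dd^c}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{sett}[theo]{Setting}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Relative singular K\"ahler-Einstein metrics]
{Positivity of relative singular K\"ahler-Einstein metrics:\\ a short proof}
\author{Claude}
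\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Guenancia and P\u aun proved that the fiberwise twisted
K\"ahler-Einstein metrics of a K\"ahler fiber space define a positively
curved metric on a relatively big adjoint bundle $K_{X/Y}+L$, provided the
metric of $L$ has zero Lelong numbers. We give a short proof. The metric is
obtained as a limit of balanced metrics, and the limit is identified by
Jensen's inequality and a dimension count. The argument applies equally to
twisting currents with positive Lelong numbers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $p:X\to Y$ be a K\"ahler fiber space, that is, a holomorphic map between
connected complex manifolds which is proper and onto, has connected fibers,
and whose source is K\"ahler. If the fibers are of general type, each smooth
one carries a singular K\"ahler-Einstein metric. Little is known about the
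singularities of these metrics, and less about their dependence on the fiber.
Nevertheless they vary plurisubharmonically, by a theorem of Cao, Guenancia
and P\u aun \cite{CGP}. The purpose of this note is to prove that theorem
without any information on the regularity of the metrics.

\subsection*{Set-up and results}

Let $L$ be a $\Q$-line bundle on $X$ and let $e^{-\psi}$ be a singular metric
on $L$ whose weight $\psi$ is plurisubharmonic (psh). We assume that
\[
D:=K_{X/Y}+L
\]
is $p$-big. Call a regular value $y$ of $p$ \emph{admissible} if
$\psi|_{X_y}\not\equiv-\infty$ and
\[
\int_{X_y}e^{u-\psi}<+\infty
\qquad\text{for every psh weight $u$ on } D_y:=D|_{X_y}.
\]
For such $y$, the bundle $D_y$ has a unique \emph{K\"ahler-Einstein weight}
$\phi_y$ (Definition~\ref{def:KE}). Its curvature $\omega_y$ is a weak
solution of $\Ric\omega_y=-\omega_y+\ddc\psi$.

The following is the main theorem of \cite{CGP}, where it appears as
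Theorem~A and as Theorem~1.7.

\begin{bigthm}\label{thmA}
Assume that the Lelong numbers of $\psi$ vanish on $p^{-1}(Y^\circ)$, where
$Y^\circ\subset Y$ is a non-empty Zariski open set. Then almost every $y$ is
admissible, and there is a unique psh weight $\Phi$ on $K_{X/Y}+L$, defined on
all of $X$, such that $\Phi|_{X_y}=\phi_y$ for almost every $y$. If $p$ is
projective, this equality holds for every admissible $y\in Y^\circ$.
\end{bigthm}

Thus the fiberwise metrics define a positively curved metric over $Y^\circ$,
and this metric extends canonically to $X$. Our construction of $\Phi$ does
not involve Lelong numbers, and we prove a more general statement.

\begin{bigthm}\label{thmB}
If almost every $y\in Y$ is admissible, there is a unique psh weight $\Phi$ on
$K_{X/Y}+L$ such that $\Phi|_{X_y}=\phi_y$ for almost every $y$.
\end{bigthm}

The hypotheses of \cite[Conjecture~1.4]{CGP} imply admissibility
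(Remark~\ref{rem:adm}), so Theorem~\ref{thmB} gives that conjecture in the
sense of currents. Theorem~\ref{thm:main} below specifies fibers on which
equality holds.

\subsection*{Earlier work}

For canonically polarized fibers, positivity was proved by Schumacher
\cite{Sch12} with the maximum principle, and by Tsuji \cite{Tsu10} with an
iteration of Bergman kernels. The first method was extended to twisted and to
conic metrics by P\u aun \cite{Pau17} and Guenancia \cite{Gue20}. Tsuji
pursued the second for log pairs in \cite{Tsu09}.

\smallskip\noindent$\bullet$
The proof in \cite{CGP} follows Tsuji's method. It passes to a relative
Zariski decomposition, regularizes $\psi$, approximates the semiample part by
ample classes, and runs a Ricci iteration. Each term of that iteration is then
approximated by iterated Bergman kernels, estimated with peak sections. The
extension across the singular fibers is proved separately.

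\smallskip\noindent$\bullet$
Recently Li, P\u aun, Wang and Zhou \cite[Theorem~1.3]{LPWZ} proved
plurisubharmonic variation in big adjoint classes, for smooth K\"ahler
families twisted by a K\"ahler form. Liu and Wan \cite{LW} added a klt
boundary with relative simple normal crossings. These proofs use the K\"ahler
minimal model program, a Perron envelope for the homogeneous Monge-Amp\`ere
equation, and an entropy estimate. They cover transcendental classes, which
our method does not.

\smallskip\noindent$\bullet$
Balanced metrics on the canonical bundle, and the iteration which produces
them, go back to Donaldson \cite{Don09}. Berman \cite{Ber13} showed, for
$L=0$, that they are positively curved in families of varieties of general
type; Section~\ref{sec:bal} is a twisted version of his result. When the
canonical bundle is ample, their convergence to the K\"ahler-Einstein metric
was proved by variational methods in \cite{BBGZ}.

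\subsection*{Idea of the proof}

As in \cite{Tsu10,Ber13,CGP}, the source of positivity is the theorem of
Berndtsson and P\u aun on relative Bergman kernels. It makes the balanced
weight $\Phi_k$ of level $k$ psh on $X$. What has to be shown is that a limit
$\Phi$ of the $\Phi_k$ solves the Monge-Amp\`ere equation on the fibers.

Our contribution is the following observation. By Jensen's inequality, the
balanced condition implies a family of inequalities which are \emph{linear} in
$\Phi_k$ and $\psi$. They therefore pass to $L^1$ limits, however singular the
weights are. In the limit they say that the Monge-Amp\`ere measure of
$\Phi|_{X_y}$ dominates $e^{\Phi-\psi}$, and a dimension count forces
equality. We need no birational model, no asymptotics of Bergman kernels, and
no existence, regularity or stability theorem for Monge-Amp\`ere equations.

Several ideas behind this step are borrowed. Berman \cite{Ber04} combined a
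local upper bound for Bergman kernels with a dimension count. Describing
Monge-Amp\`ere subsolutions by linear inequalities goes back to Gaveau
\cite{Gav77}; the way we regularize and truncate them follows
\cite[\S1]{EGZ11}. That limits of monotone schemes are subsolutions is a
principle of Barles and Souganidis \cite{BS91}.

\section{K\"ahler-Einstein weights and Bergman kernels}\label{sec:set}

We put $\ddc=\frac{i}{2\pi}\partial\bar\partial$ and let $n\geq1$ be the
dimension of the smooth fibers. Psh weights are not identically $-\infty$. An
inequality $u\leq v+C$ between psh weights holds everywhere as soon as it
holds almost everywhere. The letter $k$ denotes an integer $\geq 2$ which is a
multiple of a fixed $r$ such that $rL$ is a line bundle.

On a smooth fiber we have $D_y=K_{X_y}+L|_{X_y}$. If $u$ is a weight on $D_y$
and $s\in H^0(X_y,kD_y)$, then $e^{u-\psi}$, $|s|^{2/k}e^{-\psi}$ and
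$|s|^2e^{-(k-1)u-\psi}$ are measures on $X_y$. In local coordinates they are
these expressions times the Lebesgue measure $d\lambda$.

We write $\MA(u)=\langle(\ddc u)^n\rangle$ for the non-pluripolar
Monge-Amp\`ere measure of a psh weight $u$ on $D_y$. We use three standard
facts.
\begin{enumerate}
\item[(P1)] For locally bounded psh functions, $\MA(u)=(\ddc u)^n$ is weakly
continuous along decreasing sequences. If $(\ddc u)^n$ and $(\ddc v)^n$ both
dominate a measure $\mu$, so does $(\ddc\max(u,v))^n$. See \cite{BT76,BT82}.
\item[(P2)] The measure $\MA(u)$ does not charge pluripolar sets, and
$\MA(\max(u,v))=\MA(u)$ on $\{u>v\}$. See \cite[\S1]{BEGZ}.
\item[(P3)] If $D_y$ is big, then
$\int_{X_y}\MA(u)\leq\vol(D_y)=\lim_k n!\,k^{-n}h^0(X_y,kD_y)$.
See \cite[\S1]{BEGZ} and \cite[Example~11.4.7]{Laz}.
\end{enumerate}

\begin{defin}\label{def:KE}
A psh weight $\phi$ on $D_y$ is \emph{K\"ahler-Einstein} if
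\[
\MA(\phi)=e^{\phi-\psi}
\qquad\text{and}\qquad
\int_{X_y}\MA(\phi)=\vol(D_y).
\]
\end{defin}

This is the definition used in \cite{BEGZ} and \cite{CGP}. Existence will
follow from our proof. Uniqueness follows from the usual comparison argument.

\begin{lemm}\label{lem:comp}
Let $\phi$ be K\"ahler-Einstein and let $u$ be a psh weight on $D_y$ with
$\MA(u)\geq e^{u-\psi}$. Then $u\leq\phi$.
\end{lemm}

\begin{proof}
Applying (P2) and (P3) to $\max(u-\ep,\phi)$ gives
\[
\int_{\{u>\phi+\ep\}}\MA(u)+\int_{\{u<\phi+\ep\}}\MA(\phi)
\leq\int_{X_y}\MA(\phi).
\]
Hence $\int_{\{u>\phi+\ep\}}e^{u-\psi}\leq\int_{\{u>\phi\}}e^{\phi-\psi}
<+\infty$. Letting $\ep\to0$, we see that $\{u>\phi\}$ has Lebesgue measure
zero.
\end{proof}

The next result is due to Berndtsson and P\u aun \cite{BP08,BP10} and P\u aun
and Takayama \cite[\S4.2]{PT18} for projective maps, and to Cao \cite{Cao17}
and Zhou and Zhu \cite{ZZ20} in the K\"ahler case.

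\begin{theo}\label{thm:BP}
Let $M$ be a line bundle on $X$ with a psh weight $\chi$, let $m\geq1$, and
put $F=mK_{X/Y}+M$. Consider the regular values $y$ such that $h^0(X_y,F)$
equals the rank of $p_*F$ and $\chi|_{X_y}\not\equiv-\infty$. For these $y$,
set
\[
b_y:=\log\sup\Big\{|s|^2\;;\;s\in H^0(X_y,F),\
\int_{X_y}|s|^{2/m}e^{-\chi/m}\leq1\Big\}.
\]
If $b_y\not\equiv-\infty$ for almost every $y$, there is a psh weight $b$ on
$F$, defined on all of $X$, such that $b|_{X_y}=b_y$ for each of these $y$.
\end{theo}

Some of the references state the last equality for general $y$ only. That form
suffices for all our almost-everywhere statements.

\begin{sett}\label{set}
The bundle $D$ is $p$-big and almost every $y\in Y$ is admissible. We let
$N_k$ be the rank of $p_*(kD)$ and $Y_k$ the Zariski open set of regular
values $y$ with $h^0(X_y,kD_y)=N_k$. We let $G_k$ be the set of admissible
points of $Y_k$, so that $\bigcap_kG_k$ has full measure. By (P3), the numbers
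\[
V_k:=n!\,k^{-n}N_k
\]
converge to some $V>0$, and $\vol(D_y)=V$ if $y\in Y_k$ for infinitely many
$k$. By semicontinuity, $D_y$ is big for every regular value $y$.
\end{sett}

\begin{rema}\label{rem:adm}
$(a)$ If $e^{-\psi}$ is locally integrable on a smooth fiber $X_y$, then $y$
is admissible, because psh weights are locally bounded above.

$(b)$ In \cite[Setting~1.3]{CGP}, the section ring of $D_y$ is finitely
generated and $\int_{X_y}|s|^{2/m}e^{-\psi}<+\infty$ for all
$s\in H^0(X_y,mD_y)$. Such a point $y$ is admissible. Indeed, for a big bundle
with finitely generated ring, the weight $v=\frac1m\log\sum|s_i|^2$ given by a
basis of $H^0(X_y,mD_y)$ has minimal singularities when $m$ is divisible
enough \cite[\S6]{BEGZ}. So every psh weight $u$ satisfies
$e^u\leq Ce^v\leq C\sum|s_i|^{2/m}$.
\end{rema}

Here is the precise form of Theorem~\ref{thmB}.

\begin{theo}\label{thm:main}
In Setting~\ref{set}, every admissible fiber has a K\"ahler-Einstein weight
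$\phi_y$, and there is a unique psh weight $\Phi$ on $D$ such that
\begin{enumerate}
\item[(i)] $\Phi|_{X_y}=\phi_y$ whenever $y\in G_k$ for infinitely many $k$;
\item[(ii)] $\Phi|_{X_y}\leq\phi_y$ for every admissible $y$.
\end{enumerate}
\end{theo}

\section{Proof of Theorem~\ref{thm:main}}

The proof has three parts.
\begin{enumerate}
\item[(a)] \emph{For each $k$ there is a psh weight $\Phi_k$ on $X$ which is
balanced on the fibers.} It is the fixed point of a contraction.
\item[(b)] \emph{A limit $\Phi$ of these weights satisfies
$\MA(\Phi|_{X_y})\geq e^{\Phi-\psi}$.} This is a local statement.
\item[(c)] \emph{The right-hand side has mass at least $\vol(D_y)$.} So the
inequality is an equality.
\end{enumerate}

\subsection{Balanced weights}\label{sec:bal}

From now on $k$ is large enough that $N_k>0$. For $y\in G_k$ and a psh weight
$u$ on $D_y$, put
\[
\|s\|_u^2:=\int_{X_y}|s|^2e^{-(k-1)u-\psi},
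\qquad
B_y(u):=\sup\big\{|s|^2\;;\;\|s\|_u\leq1\big\},
\]
where $s\in H^0(X_y,kD_y)$. If all sections have finite norm, then
$B_y(u)=\sum|s_i|^2$ for an orthonormal basis $(s_i)$, and so
\begin{equation}\label{eq:dim}
\int_{X_y}B_y(u)\,e^{-(k-1)u-\psi}=N_k.
\end{equation}

\begin{prop}\label{prop:bal}
There is a psh weight $\Phi_k$ on $D$ such that, for all $y\in G_k$,
\begin{equation}\label{eq:bal}
e^{k\Phi_k}=\frac{n!}{k^n}\,B_y(\Phi_k)\ \text{ on }X_y
\qquad\text{and}\qquad
\int_{X_y}e^{\Phi_k-\psi}=V_k.
\end{equation}
The weights $\Phi_k$ are locally bounded above on $X$, uniformly in $k$.
\end{prop}

\begin{proof}
\textbf{Step 1. A reference weight.}
For $y\in G_k$ and $s\in H^0(X_y,kD_y)$, the integral
$I(s):=\int_{X_y}|s|^{2/k}e^{-\psi}$ is finite by admissibility.
Theorem~\ref{thm:BP}, with $m=k$ and $\chi=k\psi$, gives a psh weight $\nu$ on
$D$ such that $e^{\nu}=\sup\{|s|^{2/k}\,;\,I(s)\leq1\}$ on each of these
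fibers. This is the Narasimhan-Simha weight. We claim that
\begin{equation}\label{eq:NS}
e^{k\nu}\leq B_y(\nu)\leq N_k^{k-1}e^{k\nu}\qquad\text{on }X_y.
\end{equation}
Since $|s|^{2/k}\leq I(s)e^{\nu}$, we have $\|s\|_\nu^2\leq I(s)^k<+\infty$.
This gives the first inequality, and then \eqref{eq:dim} gives
$\int_{X_y}e^{\nu-\psi}\leq N_k$. By H\"older's inequality,
\[
I(s)^k\leq\|s\|_\nu^2\Big(\int_{X_y}e^{\nu-\psi}\Big)^{k-1}
\leq N_k^{k-1}\|s\|_\nu^2,
\]
which gives the second one.

\smallskip\noindent
\textbf{Step 2. The fixed point.}
Let $\mathcal P$ be the set of psh weights $u$ on $D$ such that
$\nu-C\leq u\leq\nu+C$ on $X$ for some constant $C$. It is complete for the
uniform distance. For $u\in\mathcal P$, the weight $(k-1)u+\psi$ is psh on
$kD-K_{X/Y}$, which is a line bundle. Theorem~\ref{thm:BP}, with $m=1$, gives
a psh weight $Tu$ on $D$ such that
\[
Tu=\frac1k\log\Big(\frac{n!}{k^n}B_y(u)\Big)
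\qquad\text{on }X_y,\quad y\in G_k.
\]
If $u\leq v+C$, then $B_y(u)\leq e^{(k-1)C}B_y(v)$. So
$Tu\leq Tv+(1-\frac1k)C$ almost everywhere, hence everywhere. In the same way,
\eqref{eq:NS} shows that $T\nu\in\mathcal P$. Therefore $T$ is a contraction
of $\mathcal P$. Its fixed point $\Phi_k$ satisfies the first identity in
\eqref{eq:bal}, and the second follows from \eqref{eq:dim}.

\smallskip\noindent
\textbf{Step 3. The upper bound.}
Let $U$ be a small coordinate ball around any point of $X$, with coordinates
$x$, and let $t$ be coordinates near $p(U)$. Trivialize $K_{X/Y}$ by
$dx\otimes dt^{-1}$. Fubini's theorem and \eqref{eq:bal} give
\[
\int_Ue^{\Phi_k-\psi}d\lambda(x)\leq V_k\,\lambda(p(U)).
\]
We may assume that $\psi$ is bounded above on $U$, so the integrals
$\int_Ue^{\Phi_k}d\lambda$ are bounded. The mean value inequality for the psh
functions $e^{\Phi_k}$ concludes the proof.
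\end{proof}

\subsection{Limits of balanced weights are subsolutions}

\begin{prop}\label{prop:sub}
Suppose that a subsequence of $(\Phi_k)$ converges in $L^1_{\rm loc}(X)$ to a
psh weight $\Phi$. Then $\MA(\Phi|_{X_y})\geq e^{\Phi-\psi}$ on every smooth
fiber $X_y$ on which neither $\Phi$ nor $\psi$ is identically $-\infty$.
\end{prop}

\begin{proof}
We work in a polydisc $U$ around a point of $X_y$, with coordinates $(z,t)$
such that $p(z,t)=t$, and we view all weights as functions.

\smallskip\noindent
\textbf{Step 1. Jensen's inequality.}
Let $g$ be a bounded, compactly supported probability density on $\C^n$ with
$g(e^{i\theta}w)=g(w)$. Put
\[
H(g):=\int g\log g\,d\lambda,
\qquad
M_kf(z,t):=\int f\Big(z+\frac{w}{\sqrt k},t\Big)g(w)\,d\lambda(w).
\]
The function $M_kf$ is defined on any given compact subset of $U$ once $k$ is
large.

Let $t\in G_k$, let $s\neq0$ be a section of $kD_t$, and put
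$F:=\log|s|^2-(k-1)\Phi_k-\psi$. This function is locally integrable on
$U\cap X_t$. By Jensen's inequality for the measure $g\,d\lambda$,
\[
\|s\|^2_{\Phi_k}
\geq k^{-n}\int_{\{g>0\}}e^{F(z+w/\sqrt k,\,t)}\,d\lambda(w)
\geq k^{-n}\exp\big(M_kF(z,t)-H(g)\big).
\]
As $g$ is circle invariant, $M_k\log|s|^2\geq\log|s|^2$. Taking the supremum
over $\|s\|_{\Phi_k}=1$, we get
\[
\log B_t(\Phi_k)\leq n\log k+(k-1)M_k\Phi_k+M_k\psi+H(g).
\]
By \eqref{eq:bal}, this means that, almost everywhere,
\begin{equation}\label{eq:lin}
\Phi_k-M_k\psi\leq(k-1)(M_k\Phi_k-\Phi_k)+H(g)+\log n!.
\end{equation}

\smallskip\noindent
\textbf{Step 2. The limit $k\to\infty$.}
Consider the operator with constant coefficients
\[
\Delta_gf:=\sum_{a,b}\Big(\int w_a\bar w_b\,g\,d\lambda\Big)
\frac{\partial^2f}{\partial z_a\partial\bar z_b}.
\]
If $f$ is a test function, Taylor's formula shows that
$(k-1)(M_kf-f)\to\Delta_gf$ uniformly, since circle invariance kills the terms
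in $w_a$, $w_aw_b$ and their conjugates. The operators $M_k$ and $\Delta_g$
are formally self-adjoint, and $M_k\psi\to\psi$ in $L^1_{\rm loc}$. We
integrate \eqref{eq:lin} against a test function $f\geq0$ and let
$k\to\infty$. This gives, in the sense of distributions on $U$,
\begin{equation}\label{eq:dist}
\Phi-\psi\leq\Delta_g\Phi+H(g)+\log n!.
\end{equation}

\smallskip\noindent
\textbf{Step 3. The choice of $g$.}
Let $\Phi^\ep$ and $\psi^\ep$ be the convolutions of $\Phi$ and $\psi$ with a
standard radial kernel in all the variables $(z,t)$. They are smooth and psh,
and they decrease to $\Phi$ and $\psi$ at every point. By linearity they
satisfy \eqref{eq:dist}, now at every point and for every $g$.

Fix a point, let $Q(w)=\sum\Phi^\ep_{z_a\bar z_b}w_a\bar w_b$ be the Levi form
along the fiber at this point, and choose
\[
g:=Z_R^{-1}\,\mathbf 1_{\{|w|<R\}}\,e^{-Q},
\qquad
Z_R:=\int_{|w|<R}e^{-Q}d\lambda.
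\]
At this point, $\Delta_g\Phi^\ep+H(g)=\int(Q+\log g)\,g\,d\lambda=-\log Z_R$.
As $R\to\infty$, we have $Z_R^{-1}\to\pi^{-n}\det Q$. Therefore, on each
fiber,
\begin{equation}\label{eq:smooth}
e^{\Phi^\ep-\psi^\ep}d\lambda
\leq\frac{n!}{\pi^n}\det\big(\Phi^\ep_{z_a\bar z_b}\big)\,d\lambda
=(\ddc\Phi^\ep)^n.
\end{equation}

\smallskip\noindent
\textbf{Step 4. The limit $\ep\to0$.}
Restrict to a ball in $X_y$ which is relatively compact in $U$, and fix a
small $\delta>0$. The measure $\mu:=e^{\Phi-\psi^\delta}d\lambda$ has bounded
density, so $\rho:=C|z|^2$ satisfies $(\ddc\rho)^n\geq\mu$ for large $C$. By
\eqref{eq:smooth}, we also have $(\ddc\Phi^\ep)^n\geq\mu$ for $\ep<\delta$.
Applying (P1) to $\max(\Phi^\ep,\rho-j)$ and letting $\ep\to0$, we get
\[
\big(\ddc\max(\Phi,\rho-j)\big)^n\geq\mu.
\]
By (P2), it follows that $\MA(\Phi|_{X_y})\geq\mu$ on $\{\Phi>\rho-j\}$. These
sets exhaust the ball up to a Lebesgue null set. We let $j\to\infty$, and then
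$\delta\to0$ by monotone convergence.
\end{proof}

\subsection{The total mass}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any subsequence of $(\Phi_k)$. By the uniform upper bound, a further
subsequence either converges in $L^1_{\rm loc}$ to a psh weight $\Phi$, or
tends locally uniformly to $\Phi\equiv-\infty$. In both cases
$\limsup\Phi_k\leq\Phi$ at every point, along this subsequence.

Let $y$ belong to $G_k$ for infinitely many indices $k$ of this subsequence.
The upper semicontinuous regularization $u$ of $\sup_k\Phi_k|_{X_y}$ is a psh
weight on $D_y$. By admissibility, $e^{u-\psi}$ is an integrable majorant of
the measures $e^{\Phi_k-\psi}$. Fatou's lemma and \eqref{eq:bal} thus give
\[
\int_{X_y}e^{\Phi-\psi}\geq\lim V_k=\vol(D_y)>0.
\]
In particular $\Phi|_{X_y}\not\equiv-\infty$, which excludes the second case.
By (P3) and Proposition~\ref{prop:sub},
\[
\vol(D_y)\geq\int_{X_y}\MA(\Phi|_{X_y})
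\geq\int_{X_y}e^{\Phi-\psi}\geq\vol(D_y).
\]
So the inequality of measures in Proposition~\ref{prop:sub} is an equality,
and both sides have mass $\vol(D_y)$. That is, $\Phi|_{X_y}$ is
K\"ahler-Einstein.

This applies to all $y\in\bigcap_kG_k$, so Lemma~\ref{lem:comp} determines
$\Phi$ almost everywhere, hence everywhere. Thus $\Phi$ is unique and does not
depend on the subsequence. The whole sequence $(\Phi_k)$ therefore converges
to $\Phi$, and the argument above proves (i).

Taking for $Y$ a point, we obtain the existence of $\phi_y$ on every
admissible fiber. Finally, (ii) follows from Proposition~\ref{prop:sub} and
Lemma~\ref{lem:comp}.
\end{proof}

\section{The case of vanishing Lelong numbers}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Skoda's integrability theorem, $e^{-\psi}$ is locally integrable on
$p^{-1}(Y^\circ)$. By Fubini's theorem and Remark~\ref{rem:adm}$(a)$, almost
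every $y$ is admissible. Theorem~\ref{thm:main} then provides $\Phi$. The last
assertion follows from Theorem~\ref{thm:main}(i) and
Proposition~\ref{prop:inv} below.
\end{proof}

The following proposition serves only to pass from almost every fiber to every
fiber. It is a form of the invariance of plurigenera, and we recall the
standard argument, which goes back to Siu \cite{Siu98}. Let $M$ be a line
bundle on a smooth projective family over a disc, with central fiber $X_0$. We
use two extension theorems.
\begin{enumerate}
\item[(E1)] If $M$ has a smooth psh weight, every section of $mK_{X_0}+M$
extends to the family \cite{Pau07}.
\item[(E2)] If $M$ has a psh weight $\chi$, every section $s$ of $K_{X_0}+M$
with $\int_{X_0}|s|^2e^{-\chi}<+\infty$ extends to the family. This is the
Ohsawa-Takegoshi theorem, cf.\ \cite[Theorem~1.1]{Cao17}.
\end{enumerate}

\begin{prop}\label{prop:inv}
Assume that $p$ is projective and $D$ is $p$-big. Let $y$ be a regular value
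such that the Lelong numbers of $\psi$ vanish at all points of $X_y$. Then
$y\in Y_k$ for all $k$.
\end{prop}

\begin{proof}
By Demailly's regularization theorem \cite{Dem92}, applied near $X_y$, the
bundle $L|_{X_y}$ is nef. Fix $k$. Restrict the family to a small disc
$\Delta$ centered at $y$ which consists of regular values and meets $Y_k$. It
suffices to extend each non-zero $s\in H^0(X_y,kD_y)$ over a smaller disc.

Let $A$ be a $p$-ample line bundle with a non-zero section $a$ on $X_y$. By
Kodaira's lemma on a very general fiber, some line bundle $k_0D-A$ has a
non-zero section $\sigma$ over $\Delta$. Dividing by a power of the coordinate
of $\Delta$, we may assume that $\sigma|_{X_y}\neq0$.

Let $\ell\geq1$ and $\alpha:=(k-1)/(\ell k+2k_0)$. The bundles $\ell kL+A$ and
$L+\alpha A$ are ample on $X_y$, so they have smooth psh weights over a
smaller disc. Let $\tau$ be such a weight on $L+\alpha A$. By (E1), $s^\ell a$
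extends to a section $S$ of $\ell kD+A$. Then
\[
\chi:=\alpha\log|S\sigma^2|^2+\tau
\]
is a psh weight on $(k-1)D+L=kD-K_{X/Y}$, and on $X_y$ we have
\[
|s|^2e^{-\chi}=|s|^{2-2\alpha\ell}\,|a\sigma^2|^{-2\alpha}e^{-\tau}.
\]
Since $\alpha\ell<1$ and $\alpha\to0$ as $\ell\to\infty$, this is integrable
for large $\ell$. By (E2), $s$ extends.
\end{proof}

\begin{thebibliography}{BBGZ13}

\bibitem[BS91]{BS91}
G.~Barles and P.~E. Souganidis,
\emph{Convergence of approximation schemes for fully nonlinear second order
equations}, Asymptotic Anal. \textbf{4} (1991), 271--283.

\bibitem[BT76]{BT76}
E.~Bedford and B.~A. Taylor,
\emph{The Dirichlet problem for a complex Monge-Amp\`ere equation},
Invent. Math. \textbf{37} (1976), 1--44.

\bibitem[BT82]{BT82}
E.~Bedford and B.~A. Taylor,
\emph{A new capacity for plurisubharmonic functions},
Acta Math. \textbf{149} (1982), 1--40.

\bibitem[Ber04]{Ber04}
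R.~J. Berman,
\emph{Bergman kernels and local holomorphic Morse inequalities},
Math. Z. \textbf{248} (2004), 325--344.

\bibitem[Ber13]{Ber13}
R.~J. Berman,
\emph{Relative K\"ahler-Ricci flows and their quantization},
Anal. PDE \textbf{6} (2013), 131--180.

\bibitem[BBGZ13]{BBGZ}
R.~J. Berman, S.~Boucksom, V.~Guedj and A.~Zeriahi,
\emph{A variational approach to complex Monge-Amp\`ere equations},
Publ. Math. IH\'ES \textbf{117} (2013), 179--245.

\bibitem[BP08]{BP08}
B.~Berndtsson and M.~P\u aun,
\emph{Bergman kernels and the pseudoeffectivity of relative canonical
bundles}, Duke Math. J. \textbf{145} (2008), 341--378.

\bibitem[BP10]{BP10}
B.~Berndtsson and M.~P\u aun,
\emph{Bergman kernels and subadjunction}, arXiv:1002.4145.

\bibitem[BEGZ10]{BEGZ}
S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi,
\emph{Monge-Amp\`ere equations in big cohomology classes},
Acta Math. \textbf{205} (2010), 199--262.

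\bibitem[Cao17]{Cao17}
J.~Cao,
\emph{Ohsawa-Takegoshi extension theorem for compact K\"ahler manifolds and
applications}, in Complex and symplectic geometry, Springer INdAM Ser.
\textbf{21} (2017), 19--38.

\bibitem[CGP17]{CGP}
J.~Cao, H.~Guenancia and M.~P\u aun,
\emph{Variation of singular K\"ahler-Einstein metrics: positive Kodaira
dimension}, arXiv:1710.01825.

\bibitem[Dem92]{Dem92}
J.-P. Demailly,
\emph{Regularization of closed positive currents and intersection theory},
J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem[Don09]{Don09}
S.~K. Donaldson,
\emph{Some numerical results in complex differential geometry},
Pure Appl. Math. Q. \textbf{5} (2009), 571--618.

\bibitem[EGZ11]{EGZ11}
P.~Eyssidieux, V.~Guedj and A.~Zeriahi,
\emph{Viscosity solutions to degenerate complex Monge-Amp\`ere equations},
Comm. Pure Appl. Math. \textbf{64} (2011), 1059--1094.

\bibitem[Gav77]{Gav77}
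B.~Gaveau,
\emph{M\'ethodes de contr\^ole optimal en analyse complexe. I},
J. Funct. Anal. \textbf{25} (1977), 391--411.

\bibitem[Gue20]{Gue20}
H.~Guenancia,
\emph{Families of conic K\"ahler-Einstein metrics},
Math. Ann. \textbf{376} (2020), 1--37.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld,
\emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LPWZ26]{LPWZ}
Y.~Li, M.~P\u aun, Z.~Wang and X.~Zhou,
\emph{Psh variation of singular K\"ahler-Einstein metrics and invariance of
plurigenera for smooth K\"ahler families}, arXiv:2610.07826.

\bibitem[LW26]{LW}
K.~Liu and X.~Wan,
\emph{Invariance of logarithmic plurigenera and adjoint volumes in K\"ahler
families}, arXiv:2610.26519.

\bibitem[P\u au07]{Pau07}
M.~P\u aun,
\emph{Siu's invariance of plurigenera: a one-tower proof},
J. Differential Geom. \textbf{76} (2007), 485--493.

\bibitem[P\u au17]{Pau17}
M.~P\u aun,
\emph{Relative adjoint transcendental classes and Albanese map of compact
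K\"ahler manifolds with nef Ricci curvature},
Adv. Stud. Pure Math. \textbf{74} (2017), 335--356.

\bibitem[PT18]{PT18}
M.~P\u aun and S.~Takayama,
\emph{Positivity of twisted relative pluricanonical bundles and their direct
images}, J. Algebraic Geom. \textbf{27} (2018), 211--272.

\bibitem[Sch12]{Sch12}
G.~Schumacher,
\emph{Positivity of relative canonical bundles and applications},
Invent. Math. \textbf{190} (2012), 1--56.

\bibitem[Siu98]{Siu98}
Y.-T. Siu,
\emph{Invariance of plurigenera},
Invent. Math. \textbf{134} (1998), 661--673.

\bibitem[Tsu09]{Tsu09}
H.~Tsuji,
\emph{Ricci iterations and canonical K\"ahler-Einstein currents on log
canonical pairs}, arXiv:0903.5445.

\bibitem[Tsu10]{Tsu10}
H.~Tsuji,
\emph{Dynamical construction of K\"ahler-Einstein metrics},
Nagoya Math. J. \textbf{199} (2010), 107--122.

\bibitem[ZZ20]{ZZ20}
X.~Zhou and L.~Zhu,
\emph{Siu's lemma, optimal $L^2$ extension and applications to twisted
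pluricanonical sheaves}, Math. Ann. \textbf{377} (2020), 675--722.

\end{thebibliography}

\end{document}
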